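\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\def\E{{\mathbb E}}
\def\G{{\mathsf G}}
\def\PC{{\mathcal{PC}}}
\def\one{{\mathbf 1}}

\begin{document}

\title{Finding planted cliques below the message-passing threshold in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradient descent, spectral methods and message passing all locate a planted clique of size of order $\sqrt n$ in time nearly linear in the $n^2$ entries of the input. The smallest size reached in this way is $\sqrt{n/e}$. It is due to Deshpande and Montanari, who asked whether this constant has a computational meaning. We show that it is not the limit of nearly linear time: for every $c>1/\sqrt{2e}$ and every $\delta>0$, a planted clique of size $c\sqrt n$ can be recovered in time $O(n^{2+\delta})$. Kunisky and Mao had obtained such a result under the conjecture that the matrix multiplication exponent is $2$. More generally, for every integer $s\ge1$, any size above $\sqrt{n/(2^se)}$ by a constant factor is recovered in time $O(n^{(s+1)^2/(2s)+\delta})$. The algorithms are deterministic and succeed wherever the clique is placed. They run many seeded copies of an iteration at the price of one, using the tensor inequalities behind the recent bound $\omega\le 9/4$.
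\end{abstract}

\section{Introduction}

An iterative method on a dense graph spends almost all of its time multiplying the adjacency matrix by vectors. A few such products cost about as much as reading the input. For this reason, the performance of the best iteration is often taken as a proxy for what can be done in nearly linear time. This paper shows that for the planted clique problem the proxy gives the wrong constant.

The problem, introduced by Jerrum \cite{Jer} and Ku\v{c}era \cite{Kuc}, asks for a clique on $k$ vertices that has been added to a random graph $\G(n,\frac12)$. Exhaustive search succeeds once $k\ge(2+\varepsilon)\log_2n$, and no polynomial-time algorithm is known for $k=o(\sqrt n)$. At the scale $\sqrt n$, a long line of work has looked for the simplest and fastest methods. Degrees suffice for $k\ge C\sqrt{n\log n}$ \cite{Kuc}, and Alon, Krivelevich and Sudakov \cite{AKS} removed the logarithm with a spectral algorithm. Combinatorial algorithms with running time $O(n^2)$ were given in \cite{FR,DGP}. Gheissari, Jagannath and Xu \cite{GJX} showed that gradient descent on a Lagrangian, started from the whole vertex set, also succeeds for $k\ge C\sqrt n$. The best constant belongs to the message-passing algorithm of Deshpande and Montanari \cite{DM}, which takes time $O(n^2\log n)$ and works for $k\ge(1+\varepsilon)\sqrt{n/e}$.

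Smaller constants can be reached by guessing a vertex of the clique, called a \emph{seed}, and passing to its neighborhood \cite{AKS}. This gains a factor $\sqrt2$ in $k$. However, about $\sqrt n$ guesses are needed, and the running time is multiplied accordingly; see \cite[Remark 1.2]{GJX}.

There were reasons to think that some polynomial cost is unavoidable. Deshpande and Montanari proved that, in a sparse analogue of the problem, no local algorithm improves on their constant. They asked whether $\sqrt{n/e}$ has a fundamental computational meaning, and the problem of going below it in quasi-linear time appears in Bandeira's list \cite[Open Problem 2.3]{Ban}. In the related planted submatrix problem, the same constant is the exact threshold for low-degree polynomials \cite{SW}. Recently Kunisky and Mao \cite{KM} lowered the time needed just below $\sqrt{n/e}$ from $n^{2.5}$ to $n^{2.0428}$ using fast matrix multiplication. They obtained nearly linear time below the threshold under the conjecture $\omega=2$.

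Our main result needs no conjecture. The first seed can be guessed at no polynomial cost, so nearly linear time reaches $\sqrt{n/(2e)}$.

\subsection{Main results}

Let $\G(n,\frac12,k)$ be the law of the following graph $G$ on $[n]$. A uniformly random set $\PC$ of $k$ vertices is made into a clique, and each remaining pair is an edge with probability $\frac12$, independently. Running times count bit operations on a random access machine. For an integer $s\ge1$, put
\[
\tau_s=\frac{(s+1)^2}{2s},\qquad\text{so that }\tau_1=2,\quad \tau_2=\tfrac94,\quad \tau_3=\tfrac83 .
\]

\begin{Th}\label{thm:main}
Fix an integer $s\ge1$, a constant $c>(2^se)^{-1/2}$, and $\delta>0$. There is a deterministic algorithm with running time $O(n^{\tau_s+\delta})$ which, given $G\sim\G(n,\frac12,k)$, outputs $\PC$ with probability $1-o(1)$, uniformly over $k\ge c\sqrt n$.

In particular, for every $c>1/\sqrt{2e}$ and every $\delta>0$, planted cliques of size $c\sqrt n$ are recovered in time $O(n^{2+\delta})$.
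\end{Th}

\begin{Rem}
As in \cite{KM}, nearly linear time means exponent $2+\delta$ for every $\delta>0$. We do not obtain time $n^2\,\mathrm{polylog}\,n$, so the strictest reading of the question in \cite{Ban} stays open. The constants depend on $\delta$, and the algorithm is not practical.
\end{Rem}

The mechanism is as follows. Given a correct seed, a sum over signed trees in its neighborhood produces a vector correlated with $\PC$. This vector can be computed with $n^{o(1)}$ matrix--vector products. The runs for different seeds multiply different vectors by the \emph{same} matrix, and so they can be advanced together. With one seed, each step is a product of an $n\times n$ matrix and an $n\times n^{1/2+o(1)}$ matrix. Everything then depends on whether this product can be computed in time $n^{2+o(1)}$.

\subsubsection{The cost of a batch of products}

The bounds of \cite{VXXZ} allow about $n^{0.321}$ vectors to be multiplied in nearly linear time. We need $n^{1/2}$, which is exactly what the case $s=1$ of the next theorem provides.

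\begin{Th}\label{thm:mm}
Fix an integer $s\ge1$ and $\delta>0$. The product of an $n\times n$ and an $n\times\lceil n^{s/2}\rceil$ integer matrix with $b$-bit entries can be computed deterministically in time $O(n^{\tau_s+\delta}b^2)$.
\end{Th}

The main devices are due to others. Seeds come from \cite{AKS} and color coding from \cite{AYZ}. The combination of signed trees, seeds and rectangular products is that of Kunisky and Mao \cite{KM}. Their work already reduces Theorem~\ref{thm:main} to a bound such as Theorem~\ref{thm:mm}, and Sections~\ref{sec:seed} and~\ref{sec:batch} give a short self-contained version of this reduction. Lemmas~\ref{lem:shared} and~\ref{lem:poly} come from OpenAI's proof that $\omega\le9/4$ \cite{OAI}, which is the case $s=2$. That proof symmetrizes over the three legs of a tensor, whereas we keep the legs apart. We recall that rectangular bounds of the same strength have also been derived from \cite{OAI} by others. Lacking a reference that we could check, we prove Theorem~\ref{thm:mm} in full and claim no priority for it. Our contributions are the unconditional planted clique theorem and the following extension.

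\subsubsection{Robustness to the location of the clique}

Kunisky and Mao also study deterministic algorithms that must succeed for every fixed location of the clique. Their exponents are larger in that setting, because a short fixed list of seeds can miss the clique. In Section~\ref{sec:location} we remove this loss by drawing the necessary randomness from the graph itself; see Theorem~\ref{thm:location}. The resulting exponents compare as follows.

\begin{center}
\begin{tabular}{lcccc}
\toprule
$k/\sqrt n$ & $0.4289$ & $0.3033$ & $0.2145$ & $0.1517$\\
\midrule
\cite{KM}, random location & $2.0428$ & $2.3712$ & $2.7947$ & $3.2501$\\
\cite{KM}, fixed location & $2.7947$ & $3.2501$ & $3.7205$ & $4.1989$\\
this paper, either setting & $2$ & $9/4$ & $8/3$ & $25/8$\\
\bottomrule
\end{tabular}
\end{center}

\section{The exponent of a batched product}\label{sec:mm}

In this section we prove Theorem~\ref{thm:mm} from one inequality, whose proof is deferred to Section~\ref{sec:proofs}.

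A \emph{tensor} is a trilinear form over $\mathbb C$. Its three groups of variables are its \emph{legs}, numbered $1,2,3$. Its rank $R(T)$ is the least number of products of three linear forms that sum to $T$. A \emph{restriction} of $T$ is obtained by a linear substitution in each leg. A \emph{character} is a map $\lambda$ from tensors to $[0,\infty)$ that is additive under direct sums, multiplicative under tensor products, does not increase under restriction, and has $\lambda(xyz)=1$. In particular, $1\le\lambda(T)\le R(T)$ for $T\ne0$. The only outside result we need is Strassen's duality theorem \cite{Str} (see also \cite{CVZ}): for every tensor $T$,
\begin{equation}\label{eq:duality}
\lim_{N\to\infty}R(T^{\otimes N})^{1/N}=\max_\lambda\lambda(T).
\end{equation}

Fix a character $\lambda$. Let $B_1(m)=x\sum_{r=1}^my_rz_r$, and define $B_2(m)$ and $B_3(m)$ in the same way, with the single variable on leg $2$ or leg $3$. The function $m\mapsto\lambda(B_i(m))$ is completely multiplicative, nondecreasing and at most $m$. Hence
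\[
\lambda(B_i(m))=m^{p_i}\qquad\text{for some }p_i\in[0,1].
\]
The tensor for multiplying a $q^2\times q^2$ matrix by a $q^2\times q^s$ matrix is $B_1(q^2)\otimes B_2(q^2)\otimes B_3(q^s)$. Our task is therefore to bound $2p_1+2p_2+sp_3$.

The bound comes from polynomial multiplication,
\[
C(a,b)=\sum_{0\le r<a}\ \sum_{0\le t<b}x_r\,y_t\,z_{r+t}.
\]
For distinct $i,j\in\{1,2,3\}$, let $C_{ij}(a,b)$ be this tensor with the $x$ variables on leg $i$ and the $y$ variables on leg $j$. Set $f_{ij}(a,b)=\lambda(C_{ij}(a,b))$. Commutativity, and evaluation at $a+b-1$ points, give
\begin{equation}\label{eq:f}
f_{ij}(a,b)=f_{ji}(b,a),\qquad 1\le f_{ij}(a,b)\le a+b-1 .
\end{equation}
Since $C(a,h)$ is a restriction of $C(a,h+1)$, the \emph{gains}
\[
g_{ij}(a,h)=\log f_{ij}(a,h+1)-\log f_{ij}(a,h)
\]
are nonnegative. The next lemma says that two gains with the same first leg and the same first argument cannot both be small.

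\begin{Lemma}\label{lem:key}
If $\{i,j,l\}=\{1,2,3\}$ and $a,h,h'\ge1$, then
\[
g_{ij}(a,h)+g_{il}(a,h')\ge\frac{4p_i}{a+h+h'+1}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
Consider
\[
\Phi(m)=2\log f_{12}(sm,sm)+s\log f_{13}(sm,2m)+s\log f_{23}(sm,2m).
\]
By \eqref{eq:f}, we have $\Phi(1)\ge0$ and $\Phi(N)\le(2s+2)\log((2s+2)N)$.

To pass from $m$ to $m+1$, raise the second argument of each $f$ one unit at a time, and then raise the first argument, using the symmetry in \eqref{eq:f}. This writes $\Phi(m+1)-\Phi(m)$ as a sum of gains. Counted with multiplicity, they are
\begin{itemize}
\item $2s$ gains $g_{12}(sm,h)$ and $2s$ gains $g_{21}(s(m+1),h)$, all with $h<s(m+1)$;
\item for each $i\in\{1,2\}$, $2s$ gains $g_{i3}(sm,h)$ with $h<2(m+1)$;
\item for each $i\in\{1,2\}$, $s^2$ gains $g_{3i}(2(m+1),h)$ with $h<s(m+1)$.
\end{itemize}
Sum over $1\le m<N$. For each $2\le m<N$, form the following pairs:
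\begin{itemize}
\item $2s$ pairs consisting of a gain $g_{12}(sm,\cdot)$ and a gain $g_{13}(sm,\cdot)$;
\item $2s$ pairs consisting of a gain $g_{21}(sm,\cdot)$, taken from step $m-1$, and a gain $g_{23}(sm,\cdot)$;
\item $s^2$ pairs consisting of a gain $g_{31}(2(m+1),\cdot)$ and a gain $g_{32}(2(m+1),\cdot)$.
\end{itemize}
No gain is used twice, and the unused gains are nonnegative. In each pair, $a+h+h'+1\le2(s+1)(m+1)$. Lemma~\ref{lem:key} therefore gives
\[
(2s+2)\log((2s+2)N)\ \ge\ \frac{2s}{s+1}\,(2p_1+2p_2+sp_3)\sum_{m=2}^{N-1}\frac1{m+1}.
\]
Dividing by $\log N$ and letting $N\to\infty$, we obtain
\[
2p_1+2p_2+sp_3\le\frac{(s+1)^2}{s}=2\tau_s .
\]
This holds for every character. Apply \eqref{eq:duality} to $B_1(4)\otimes B_2(4)\otimes B_3(2^s)$. We find a power $q$ of $2$ for which the product of a $q^2\times q^2$ and a $q^2\times q^s$ matrix has rank $r\le q^{2\tau_s+\delta}$.

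It remains to turn this into an algorithm on integers. By the Nullstellensatz, a decomposition of rank $r$ exists with coefficients in a number field. After clearing denominators, it computes a fixed integer multiple of the product, using coefficients in the ring of integers of that field. Represent elements of this ring in a fixed $\mathbb Z$-basis, and apply the decomposition recursively to depth $\nu=\lceil\log n/\log q^2\rceil$. The rank $r$ is at least the number of entries in each of the three matrices, so the recursion uses $O(\nu r^\nu)=O(n^{\tau_s+\delta/2}\log n)$ ring operations. Each level adds $O(1)$ bits to the numbers involved, so they have $O(b+\log n)$ bits. One exact division per entry removes the accumulated integer factor.
\end{proof}

\section{Recovery from a planted seed}\label{sec:seed}

We now describe what the algorithm does with a single seed, and show that it succeeds when the seed lies in the clique. Throughout this section and Section~\ref{sec:moments}, we assume
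\begin{equation}\label{eq:range}
c\sqrt n\le k\le\sqrt n\log n,\qquad 2^sec^2>1 .
\end{equation}
Let $A$ be the matrix with $A_{ij}=1$ on edges, $A_{ij}=-1$ on non-edges, and zero diagonal. Put
\[
d=\lceil(\log\log n)^2\rceil,\qquad L=d^3,\qquad \ell=\lceil\log n\rceil .
\]
We repeatedly use that $2^{O(d^2)}$ and $(\log n)^{O(d)}$ are $n^{o(1)}$.

Fix disjoint \emph{pools} $S_1,\dots,S_s\subset[n]$, each of size $\lceil\sqrt n\log n\rceil$. Split the other vertices as evenly as possible into fixed sets $V_0,V_1,\dots,V_L$. A \emph{seed} is a tuple $u\in S_1\times\dots\times S_s$. For $1\le a\le L$, let $W_a$ be the set of vertices of $V_a$ adjacent to all of $u_1,\dots,u_s$, and let $W=W_1\cup\dots\cup W_L$.

A \emph{shape} is a tree whose node set is a $(d+1)$-element subset of $\{1,\dots,L\}$. A \emph{rainbow tree} is obtained from a shape by replacing each node $a$ with a vertex of $W_a$. Its edges are pairs of vertices and need not be edges of $G$. For a set $H$ of pairs, write $A_H=\prod_{ij\in H}A_{ij}$. For the seed $u$, the algorithm computes
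\begin{align}
F_i&=\sum_{\text{rainbow trees }H\ni i}A_H\qquad(i\in[n]),\label{eq:F}\\
Q&=\{i\in V_0:(AF)_i\ge\ell\,\|F\|_2\},\notag\\
K(u)&=\{j\in[n]: j\text{ is adjacent to every vertex of }Q\setminus\{j\}\}.\notag
\end{align}

If each pool meets $\PC$, let $u^*$ consist of the first vertex of $\PC$ in each pool. The next lemma is the only place where the constant $e$ enters. It is proved in Section~\ref{sec:moments}.

\begin{Lemma}\label{lem:trees}
With probability $1-o(1)$, the seed $u^*$ exists, $|\PC\cap V_0|\ge n^{1/3}$, and the vector $F$ for the seed $u^*$ satisfies
\[
\langle F,\one_{\PC}\rangle\ge2\ell\,\|F\|_2>0 .
\]
\end{Lemma}

\begin{Lemma}\label{lem:seed}
With probability $1-o(1)$, we have $K(u^*)=\PC$.
\end{Lemma}

\begin{proof}
Condition on $\PC$ and on all edges not incident to $V_0$. This determines $u^*$ and $F$, and we may assume that the conclusion of Lemma~\ref{lem:trees} holds. The vector $F$ is supported on $W$. Hence, for $i\in V_0$,
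\[
(AF)_i=\one\{i\in\PC\}\,\langle F,\one_{\PC}\rangle+\xi_i,
\]
where $\xi_i$ is a sum of some of the entries of $F$ with independent uniform signs. By Hoeffding's inequality, $|\xi_i|<\ell\|F\|_2$ for all $i\in V_0$, except with probability at most $2ne^{-\ell^2/2}$. On this event $Q=\PC\cap V_0$.

Separately, condition on $\PC$ alone. The probability that some vertex outside $\PC$ is adjacent to all of $\PC\cap V_0$ is at most $n2^{-|\PC\cap V_0|}=o(1)$. The lemma follows.
\end{proof}

\section{Running all seeds at once}\label{sec:batch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm lists the candidate sets $K(u)$ for all seeds $u$, together with
\[
K_{\deg}=\{i:\deg(i)\ge\tfrac n2+\tfrac14\sqrt n\log n\}.
\]
It outputs a largest candidate that is a clique of $G$, or the empty set if there is none.

We first check correctness. If \eqref{eq:range} holds, then $\PC$ is a candidate with probability $1-o(1)$ by Lemma~\ref{lem:seed}. Suppose instead that $k>\sqrt n\log n$. With probability $1-o(1)$, every degree is within $\sqrt{n\log n}$ of its mean given $\PC$, and then $K_{\deg}=\PC$.

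Next, by union bounds, with probability $1-o(1)$ the graph $G-\PC$ has no clique on $3\log_2n$ vertices, and each vertex outside $\PC$ has at most $2k/3$ neighbors in $\PC$. A clique that is not contained in $\PC$ then has at most $2k/3+3\log_2n<k$ vertices. So $\PC$ is the unique largest clique, and it is the output.

We turn to the running time. Fix a shape and choose one of its nodes as the root. Working upward from the leaves, define for each node $a$ a vector $w^a$ by
\[
w^a_i=\one\{i\in W_a\}\prod_{b\text{ a child of }a}(Aw^b)_i .
\]
The sets $W_a$ are disjoint. Thus the $i$th entry of the root vector is the sum of $A_H$ over the rainbow trees of this shape that have $i$ in the root position. Summing the root vectors over all rooted shapes gives $F$ in \eqref{eq:F}. There are at most $L^{d+1}(d+1)^d=n^{o(1)}$ rooted shapes, and each uses $d$ products with $A$.

Three further products finish the work on the seed. The product $AF$ gives $Q$, the product $A\one_Q$ gives $K(u)$, and the product $A\one_{K(u)}$ decides whether $K(u)$ is a clique. All entries are integers with $O(d\log n)$ bits. The work between products is $n^{1+o(1)}$ per seed.

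The sequence of operations is the same for all $n^{s/2+o(1)}$ seeds, so we carry them out in parallel. Each of the $n^{o(1)}$ steps multiplies $A$ by a matrix with one column per seed. Split this matrix into $n^{o(1)}$ groups of at most $\lceil n^{s/2}\rceil$ columns, and apply Theorem~\ref{thm:mm} with $\delta/2$. The total time is
\[
n^{\tau_s+\delta/2+o(1)}+n^{1+s/2+o(1)}=O(n^{\tau_s+\delta}),
\]
because $\tau_s=1+\frac s2+\frac1{2s}$.
\end{proof}

\section{Deferred proofs}\label{sec:proofs}

\subsection{Tensors that share a leg}

We use the following standard fact, which goes back to Bini \cite{Bini}. Give each variable of $T$ an integer weight, and suppose that every monomial of $T$ has total weight at least $0$. If $T_0$ is the part of $T$ of weight $0$, then
\begin{equation}\label{eq:degen}
\lambda(T_0)\le\lambda(T).
\end{equation}
To see this, scale each variable by $t$ raised to its weight. For $t\ne0$, the result $T(t)$ is isomorphic to $T$. It is a polynomial in $t$, of some degree $D$, with constant term $T_0$. By interpolation, $T_0^{\otimes N}$ is a linear combination of $DN+1$ tensors $T(t)^{\otimes N}$ with $t\ne0$, and hence a restriction of their direct sum. Thus $\lambda(T_0)^N\le(DN+1)\lambda(T)^N$ for all $N$, which gives \eqref{eq:degen}.

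\begin{Lemma}[\cite{OAI}]\label{lem:shared}
Let $T=\sum_{a=1}^MT_a(x,y_a,z_a)$, where the tensors $T_a$ are nonzero, share the variables $x$ of leg $1$, and use disjoint groups of variables $y_a$ and $z_a$ on the other legs. If $p_1>0$, then
\[
\lambda(T)^{1/p_1}\ge\sum_{a=1}^M\lambda(T_a)^{1/p_1}.
\]
The same holds for any other shared leg $i$, with $p_i$ in place of $p_1$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:separate}
3M\,\lambda(T)\ge M^{p_1}\sum_{a=1}^M\lambda(T_a).
\end{equation}
Introduce copies $x_g$, $y_{a,v}$ and $z_{a,w}$ of the groups of variables, for $g,v,w\in\{1,\dots,M\}$. Let $\zeta=e^{2\pi\sqrt{-1}/(3M)}$. The tensor
\[
T'=\frac1{3M}\sum_{r=0}^{3M-1}\sum_{a=1}^M
T_a\Big(\sum_g\zeta^{2rg}x_g,\ \sum_v\zeta^{r(v-a)}y_{a,v},\ \sum_w\zeta^{-r(w+a)}z_{a,w}\Big)
\]
is a restriction of a direct sum of $3M$ copies of $T$. Since $|v-w+2(g-a)|<3M$, summing over $r$ gives
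\[
T'=\sum_{v-w+2(g-a)=0}T_a(x_g,y_{a,v},z_{a,w}).
\]
Give weight $g^2$ to $x_g$, weight $av-a^2$ to $y_{a,v}$, and weight $-aw$ to $z_{a,w}$. A term of $T'$ then has weight
\[
g^2-a^2+a(v-w)=g^2-a^2-2a(g-a)=(g-a)^2 .
\]
The terms of weight zero have $g=a$ and $v=w$. They form $\bigoplus_aT_a\otimes B_1(M)$, so \eqref{eq:degen} gives \eqref{eq:separate}.

Now let $\pi$ be a rational probability vector on $\{1,\dots,M\}$, with entropy $\mathsf H(\pi)$. Take $N$ such that $N\pi$ is integral. The power $T^{\otimes N}$ again shares leg $1$, and has one block for each word in $\{1,\dots,M\}^N$. Restrict it to the $M_N=e^{N\mathsf H(\pi)+o(N)}$ words with letter frequencies $\pi$. Each of these blocks has value $\prod_a\lambda(T_a)^{N\pi_a}$. Applying \eqref{eq:separate} to the restriction gives
\[
3\lambda(T)^N\ge M_N^{p_1}\prod_a\lambda(T_a)^{N\pi_a}.
\]
Taking $N$th roots and letting $N\to\infty$, we get $\lambda(T)\ge e^{p_1\mathsf H(\pi)}\prod_a\lambda(T_a)^{\pi_a}$. By continuity this holds for every probability vector. Choosing $\pi_a$ proportional to $\lambda(T_a)^{1/p_1}$ proves the lemma.
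\end{proof}

\subsection{Polynomial multiplication}

When $p_i>0$, write $U_{ij}=f_{ij}^{1/p_i}$. Part (b) below is a longer version of a three-block construction in \cite{OAI}.

\begin{Lemma}\label{lem:poly}
Let $\{i,j,l\}=\{1,2,3\}$, let $p_i>0$, and let $a\ge1$.
\begin{itemize}
\item[(a)] For $b\ge2$, we have $2U_{ij}(a,b)\ge U_{ij}(a,b-1)+U_{ij}(a,b+1)$.
\item[(b)] For $h,h',m\ge1$ and $\kappa=a+h+h'-1$, we have $U_{ij}(a,m\kappa)\ge m\big(U_{ij}(a,h)+U_{il}(a,h')\big)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Permuting the legs takes characters to characters, so we may assume $(i,j,l)=(1,2,3)$.

(a) Let $\mathcal P_b$ be the space of polynomials in $t$ of degree less than $b$. The tensor $C(a,b)\otimes B_1(2)$ is that of the bilinear map
\[
\mathcal P_a\times\mathcal P_b^2\to\mathcal P_{a+b-1}^2,\qquad(\phi,(\psi_1,\psi_2))\mapsto(\phi\psi_1,\phi\psi_2).
\]
For every $e\ge2$, the map $(\psi_1,\psi_2)\mapsto\psi_1+t\psi_2$ sends $\mathcal P_e^2$ onto $\mathcal P_{e+1}$. Its kernel is $\{(t\psi,-\psi):\psi\in\mathcal P_{e-1}\}$. These maps commute with multiplication by $\phi$.

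Choose complements to the kernels for $e=b$ and for $e=a+b-1$, and use bases adapted to these splittings. The bilinear map then has three blocks. The block from kernel to kernel is $C(a,b-1)$. The block from complement to complement is $C(a,b+1)$. The third block goes from complement to kernel.

Give weight $1$ to the input coordinates in the complement, weight $-1$ to the output coordinates in the complement, and weight $0$ to all other variables. The first two blocks have weight $0$ and the third has weight $1$. By \eqref{eq:degen} and Lemma~\ref{lem:shared},
\[
2^{p_1}f_{12}(a,b)\ge\big(U_{12}(a,b-1)+U_{12}(a,b+1)\big)^{p_1},
\]
which is (a).

(b) In $C(a,m\kappa)$, set $z_t=0$ for $t\ge m\kappa$. For $0\le r<m$, define intervals of indices
\begin{align*}
Y_r&=r\kappa+[0,h),& Z_r&=r\kappa+[0,h+a-1),\\
Y'_r&=r\kappa+[h,\kappa),& Z'_r&=r\kappa+[h+a-1,\kappa).
\end{align*}
These partition the $y$ indices and the remaining $z$ indices. A monomial whose $y$ index is in $Y_r$ has its $z$ index in $Z_r$. A monomial whose $z$ index is in $Z'_r$ has its $y$ index in $Y'_r$. Every other monomial joins a primed $y$ interval to an unprimed $z$ interval.

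Give weight $1$ to the primed $y$ variables, weight $-1$ to the primed $z$ variables, and weight $0$ to all others. The part of weight zero consists of the blocks $(Y_r,Z_r)$ and $(Y'_r,Z'_r)$, which share only leg $1$. The block $(Y_r,Z_r)$ is $C_{12}(a,h)$. After shifting indices, the block $(Y'_r,Z'_r)$ is
\[
\sum_{0\le v<a}\ \sum_{0\le t<h'}x_v\,y_{t+(a-1-v)}\,z_t .
\]
Reversing the order of the $x$ variables shows that this is $C_{13}(a,h')$. Now apply \eqref{eq:degen} and Lemma~\ref{lem:shared}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]If $p_i=0$, the claim holds because gains are nonnegative. Otherwise, put
\[
U=U_{ij}(a,h),\qquad U'=U_{il}(a,h'),\qquad\kappa=a+h+h'-1,\qquad\theta=\frac{U}{U+U'} .
\]
By Lemma~\ref{lem:poly}(a), the increments of $b\mapsto U_{ij}(a,b)$ are nonincreasing. Each increment is therefore at least $\lim_{b\to\infty}U_{ij}(a,b)/b$. By Lemma~\ref{lem:poly}(b), this limit is at least $(U+U')/\kappa$. Consequently,
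\[
g_{ij}(a,h)\ge p_i\log\Big(1+\frac1{\theta\kappa}\Big)\ge\frac{p_i}{\theta\kappa+1}.
\]
Exchanging $(j,h)$ with $(l,h')$ gives $g_{il}(a,h')\ge p_i/((1-\theta)\kappa+1)$. The two denominators sum to $\kappa+2=a+h+h'+1$. The lemma follows from $\frac1x+\frac1y\ge\frac4{x+y}$.
\end{proof}

\subsection{Moments of the tree sum}\label{sec:moments}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
A given pool misses $\PC$ with probability at most $(1-k/n)^{\sqrt n\log n}\le n^{-c}$. So $u^*$ exists with probability $1-o(1)$. Put $n_*=n/2^s$. By hypergeometric and binomial tail bounds, with probability $1-o(1)$,
\[
|\PC\cap V_a|=(1+O(n^{-1/5}))\frac{k}{L+1}\quad(0\le a\le L),\qquad
|W_a|=(1+O(n^{-1/5}))\frac{n_*}{L+1}\quad(1\le a\le L).
\]
Also $\PC\cap W_a=\PC\cap V_a$, because $u^*$ lies in the clique. Condition on $\PC$ and on the edges incident to $u^*$, and assume these estimates. The entries of $A$ inside $W$ are equal to $1$ on pairs in $\PC$, and are independent uniform signs elsewhere.

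By Cayley's formula, the number of shapes containing a given node is $\binom{L-1}{d}(d+1)^{d-1}$. Since $d^2/L\to0$, Stirling's formula gives
\[
\rho:=\binom{L-1}{d}\frac{(d+1)^{d-1}}{(L+1)^d}=(1+o(1))\frac{(d+1)^{d-1}}{d!}\ge\frac{e^d}{d^2}
\]
for large $n$. Each vertex of $W$ lies in $(1+o(1))\rho n_*^d$ rainbow trees. Each vertex of $W\cap\PC$ lies in $(1+o(1))\rho k^d$ rainbow trees contained in $\PC$.

For a rainbow tree $H$, let $H_0$ be the set of its edges that are not contained in $\PC$. Then $A_H=A_{H_0}$, and the variables $A_{H_0}$ are orthonormal as $H_0$ varies. Say that $H_0$ has \emph{type} $(a,b)$ if its edges touch $a$ vertices outside $\PC$ and $b$ vertices inside $\PC$. We use three facts.
\begin{itemize}
\item[(i)] There are at most $n^{a+o(1)}k^b$ sets $H_0$ of type $(a,b)$.
\item[(ii)] Each of them arises from at most $n^{o(1)}k^{d+1-a-b}$ trees, since the vertices of $H$ not touched by $H_0$ lie in $\PC$.
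\item[(iii)] If $H$ meets $\PC$ and $H_0\ne\emptyset$, then $b\ge1$, since $H$ is connected.
\end{itemize}
By \eqref{eq:range}, we may replace any power $k^j$ with $j=O(d)$ by $n^{j/2}$, at the cost of a factor $n^{o(1)}$.

First consider $\langle F,\one_{\PC}\rangle=\sum_H|V(H)\cap\PC|\,A_H$. Its mean comes from the trees with $H_0=\emptyset$ and equals $(1+o(1))\rho k^{d+1}$. By (i)--(iii), its variance is at most
\[
n^{o(1)}\max_{a\ge0,\,b\ge1}n^ak^bk^{2(d+1-a-b)}\le n^{d+1/2+o(1)}.
\]
The squared mean is at least $n^{d+1-o(1)}$. By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:signal}
\langle F,\one_{\PC}\rangle=(1+o(1))\rho k^{d+1}.
\end{equation}

Next consider $\E F_i^2$ for $i\in W\setminus\PC$. The trees disjoint from $\PC$ contribute at most $(1+o(1))\rho n_*^d$. Every other tree has $b\ge1$, and $i$ is one of the $a$ outside vertices touched by $H_0$. These trees contribute at most
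\[
n^{o(1)}\max_{a\ge1,\,b\ge1}n^{a-1}k^bk^{2(d+1-a-b)}\le n^{d-1/2+o(1)}.
\]
For $i\in W\cap\PC$, make the same count, with $b$ now the number of touched vertices in $\PC\setminus\{i\}$. It gives
\[
\E F_i^2\le n^{o(1)}\max_{a,b\ge0}n^ak^bk^{2(d-a-b)}\le n^{d+o(1)}.
\]
Summing over $i$, we find
\[
\E\|F\|_2^2\le(1+o(1))\rho n_*^{d+1}+n^{d+1/2+o(1)}=(1+o(1))\rho n_*^{d+1}.
\]
By Markov's inequality, $\|F\|_2^2\le\rho n_*^{d+1}\log n$ with probability $1-o(1)$. Together with \eqref{eq:signal}, this yields
\[
\frac{\langle F,\one_{\PC}\rangle^2}{\|F\|_2^2}\ \ge\ \frac{\rho}{2\log n}\Big(\frac{2^sk^2}{n}\Big)^{d+1}\ \ge\ \frac{2^sc^2\,(2^sec^2)^d}{2d^2\log n}.
\]
Since $2^sec^2>1$ and $d\ge(\log\log n)^2$, the right side eventually exceeds every power of $\log n$. In particular it exceeds $4\ell^2$.
\end{proof}

\section{Extension to an arbitrary location}\label{sec:location}

So far the pools and the sets $V_a$ have been fixed, and the randomness of $\PC$ ensured that it met them evenly. We now let the location be arbitrary. For $K\subseteq[n]$, let $\G(n,\frac12,K)$ be the law of $\G(n,\frac12)$ with a clique added on $K$.

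\begin{Th}\label{thm:location}
Fix $s$, $c$ and $\delta$ as in Theorem~\ref{thm:main}. There is a deterministic algorithm with running time $O(n^{\tau_s+\delta})$ which, given $G\sim\G(n,\frac12,K)$, outputs $K$ with probability $1-o(1)$, uniformly over all sets $K$ with $|K|\ge c\sqrt n$.
\end{Th}

\begin{proof}
Write $k=|K|$. As in Section~\ref{sec:batch}, the algorithm outputs a largest clique from a list of candidates that includes $K_{\deg}$. The arguments there that $K$ is the unique largest clique, and that $K_{\deg}=K$ when $k>\sqrt n\log n$, hold for every fixed $K$. It therefore suffices to put $K$ on the list when $k\le\sqrt n\log n$.

Choose a constant integer $J$ such that $c'=c(1-1/J)$ still exceeds $(2^se)^{-1/2}$. Split $[n]$ as evenly as possible into $X_1,\dots,X_J$. For each $a$, do the following.
\begin{enumerate}
\item Split $X_a$ into two halves $X'$ and $X''$, and choose $\Omega(n^{1/3})$ disjoint subsets of $X''$, each of size $\lceil n^{2/3}\rceil$. For each $i\in X'$ and each of these subsets, record the parity of the number of neighbors of $i$ in the subset. This gives $\Omega(n^{4/3})$ bits.
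\item Use these bits to give each vertex of $[n]\setminus X_a$ its own key of $\lceil3\log_2n\rceil$ bits. Relabel these vertices in the order of their keys, breaking ties by the old labels.
\item Run the algorithm of Theorem~\ref{thm:main}, with constant $c'$, on the relabeled graph $G-X_a$. If it returns $K_a$, add to the list the set of all $j\in[n]$ adjacent to every vertex of $K_a\setminus\{j\}$.
\end{enumerate}
The running time is $O(n^{\tau_s+\delta})$, since $J$ is a constant and the extra work takes time $n^{2+o(1)}$.

The parities in step (1) use disjoint sets of pairs. Each of these sets contains a pair that is not inside $K$, because $n^{2/3}>k$. So the parities are independent uniform bits, and they are independent of $G-X_a$. The keys are distinct with probability $1-O(1/n)$, and conditionally on this event the relabeling is uniform. The relabeled graph then has law $\G(n',\frac12,k')$, where $n'=n-|X_a|$ and $k'=|K\setminus X_a|$.

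For some $a$, which depends only on $K$, we have $|K\cap X_a|\le k/J$. For this $a$, we get $k'\ge c'\sqrt{n'}$. Theorem~\ref{thm:main} then gives $K_a=K\setminus X_a$ with probability $1-o(1)$. Finally, the probability that some vertex outside $K$ is adjacent to all of $K\setminus X_a$ is at most $n2^{-k'}=o(1)$. Hence step (3) adds $K$ to the list with probability $1-o(1)$.
\end{proof}

\end{document}
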